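\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A formula with volumes of simplices, discrete curvature\\ and Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ol{\overline}
\def\g{\mathfrak g}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\minor}{minor}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\maketitle

\begin{abstract}
Place the vertices of a triangulated closed oriented $n$-manifold in a
euclidean, spherical or hyperbolic space, with an arbitrary holonomy. We
prove a formula whose l.h.s.\ is built from the volumes of all simplices and
the derivatives of defect angles, and whose r.h.s.\ is the adjoint
Reidemeister torsion of the manifold. Its local version extends Korepanov's
five-tetrahedra formula to every Pachner move in every dimension $n\ge3$.
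Its version for ramified coverings proves both of Martyushev's conjectures
on the geometric invariants of links.
\end{abstract}

The starting point of this note is Korepanov's pentagon formula~\cite{K0}
\be
\left|\frac{\partial\omega}{\partial l_{DE}}\right|
=\frac{l_{DE}^2}{6}\,
\left|\frac{V_{\ol D}\,V_{\ol E}}{V_{\ol A}\,V_{\ol B}\,V_{\ol C}}\right|
\label{pentagon}
\ee
for five points $A,\dots,E$ of the euclidean 3-space. Here $V_{\ol A}$ is
the volume of the tetrahedron not containing $A$, and $\omega$ is the defect
angle at $DE$. We extend it to all dimensions and constant curvatures, and
from five tetrahedra to a whole manifold. The results are the global
formula~(\ref{main}), the local formula~(\ref{local}), the formula~(\ref{ram})
for ramified coverings, and the values (\ref{alex}) and~(\ref{torus}) of the
link invariant, which were conjectured in~\cite{M}.

Formula~(\ref{pentagon}) has led to invariants of 3-manifolds~\cite{K3},
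4-manifolds~\cite{K4,BF} and links~\cite{Kk,M}; for curved versions
see~\cite{TW,BF}. Their invariance was checked move by move. As far as we
know, they were not constructed for $n>4$, and their relation to classical
torsions was seen only in examples. The cohomology of the underlying complex
was found in~\cite{CHL} for domains in $\R^3$. Closest to~(\ref{main}) are
the Gram matrix formulas for the adjoint torsion of hyperbolic 3-manifolds
with geodesic boundary~\cite{WY} or cusps~\cite{MW}. As in~\cite{MW}, we
use the cone of the map that evaluates infinitesimal motions at vertices.
The description of these motions by skew forms comes from the projective
theory of rigidity, see~\cite{Iz}.

We need the torsion of a finite complex $C$ of real vector spaces $C^j$ with
volume elements. Fix bases $h^j$ of its cohomology, choose families
$b^j\subset C^j$ such that $db^j$ is a basis of $dC^j$, and put
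$$
\tau(C)=\prod_j\bigl|\det(db^{j-1},h^j,b^j)\bigr|^{(-1)^{j+1}} .
$$
Thus an arrow starting in degree $j$ contributes its minor to the power
$(-1)^j$. We use three standard facts~\cite{Mi}.
\begin{itemize}
\item[(a)] If $0\to C'\to C\to C''\to0$ is exact, with compatible volume
elements, then $\tau(C)$ is $\tau(C')\tau(C'')$ times the torsion of the long
exact sequence. The last factor is~1 if $C'$ or $C''$ is acyclic and the
cohomology bases of the other two complexes correspond.
\item[(b)] An acyclic complex of free abelian groups, tensored with a vector
space, has torsion~1.
\item[(c)] The torsion of a cell complex with coefficients in a
volume-preserving local system is unchanged by subdivisions and collapses.
It is called the Reidemeister torsion.
\end{itemize}

\bigskip

Consider first a single simplex. Let $\kappa=0$, $1$ or $-1$, and realize the
space $X$ of dimension $n$ and curvature $\kappa$ in $\R^{n+1}$ by
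$$
x_0^2+\kappa\,(x_1^2+\dots+x_n^2)=1\qquad(x_0>0\ \hbox{ if }\kappa\le0).
$$
Its orientation-preserving isometries form a group $G\subset SL(n+1)$ with
Lie algebra~$\g$. In the three cases put $s(l)=l$, $\sin l$, $\sinh l$
respectively, and write $dL=s(l)\,dl$ for an edge of length~$l$.

Let $\sigma$ be a simplex with linearly independent vertices
$v_0,\dots,v_k\in X$, and let $c=n-k$ be its codimension. Move $\sigma$ by
an isometry into the span of the basis vectors $e_0,\dots,e_k$, and set
$$
D_\sigma=|\det(v_0,\dots,v_k,e_{k+1},\dots,e_n)|.
$$
For $\kappa=0$ this is $k!$ times the volume of $\sigma$. Otherwise it is
$|\det(\cos l_{ij})|^{1/2}$ or $|\det(\cosh l_{ij})|^{1/2}$.

We encode a displacement $u\in T_v=T_vX$ of a point $v$ by the linear form
$\psi_v$ on $\R^{n+1}$ which vanishes at $v$ and equals
$\langle u,\cdot\rangle$ on $T_v$. The point at distance $l$ from $v$ in the
unit direction $t$ is $v'=s'(l)v+s(l)t$. Hence
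\be
dL_{vv'}=-\psi_v(v')-\psi_{v'}(v).
\label{dL}
\ee
For a skew form $\xi$ on $\R^{n+1}$, the displacements $\psi_v=\xi(v,\cdot)$
preserve all lengths. By counting dimensions, this identifies $\g$ with the
space of skew forms. The coordinates $\xi(e_i,e_j)$, $i<j$, give $\g$ a
$G$-invariant volume element.

Let $\g_\sigma\cong\mathfrak{so}(c)$ consist of the motions fixing all vertices
of $\sigma$. Let $P_\sigma=\bigoplus_{v\in\sigma}T_v$, and let $Q_\sigma$ be the
space with coordinates $dL_e$, $e\subset\sigma$. We use orthonormal bases in
$T_v$. In $\g_\sigma$ we use the unit rotations in the coordinate planes of an
orthonormal frame normal to $\sigma$. Evaluation at the vertices and
formula~(\ref{dL}) give a sequence
\be
0\to\g/\g_\sigma\stackrel{\alpha}{\to}P_\sigma
\stackrel{\beta}{\to}Q_\sigma\to0,
\label{row}
\ee
which we call the {\em row\/} of $\sigma$ and place in degrees $0,1,2$.

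Denote the basis $v_0,\dots,v_k,e_{k+1},\dots,e_n$ by $y_0,\dots,y_n$. Pass to
the coordinates $\xi_{ij}=\xi(y_i,y_j)$ and $\psi_{ij}=\psi_{v_i}(y_j)$,
$j\ne i$. Then $\g_\sigma$ is the coordinate subspace with $i,j>k$, and the
two maps are $\psi_{ij}=\xi_{ij}$ and $dL_{ij}=-\psi_{ij}-\psi_{ji}$. So the
row is exact, and has torsion~1 in these coordinates. The change of
coordinates has Jacobian $D_\sigma^n$ on $\g$ and $1$ on $\g_\sigma$. On each of
the $k+1$ spaces $T_{v_i}$ its Jacobian is $D_\sigma$, as one sees by moving
$v_i$ to $e_0$. Therefore
\be
\tau(\hbox{row of }\sigma)=D_\sigma^{\,n-k-1}=D_\sigma^{\,c-1}.
\label{rowtau}
\ee

\bigskip

Now let $K$ be a PL triangulation of a closed connected oriented manifold $M$
of dimension $n\ge3$; faces of a simplex may be glued to each other. Let
$\rho\colon\pi_1(M)\to G$ be any homomorphism. Place the vertices of the
universal cover in $X$, $\rho$-equivariantly, so that the vertices of each
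simplex are linearly independent. If $K$ is a simplicial complex, a generic
placement will do. Sums and products below run over the simplices of $K$,
and different lifts of a simplex are identified by means of~$\rho$.

Give the dihedral angles of an $n$-simplex the sign $+$ or $-$ according to
whether its placement preserves orientation. The defect angle $\omega_F$ at
a simplex $F$ of codimension~2 is $2\pi$ minus the sum of these angles
at~$F$. It is a function of the lengths, the signs being fixed. Put
$$
R^0=\bigoplus_v T_v,\qquad R^1=(dL_e)_{e\in K},\qquad
R^j=\bigoplus_{c(\sigma)=j}\g_\sigma\quad(2\le j\le n),
$$
and form the sequence
\be
R\colon\quad 0\to R^0\stackrel{\beta}{\to}R^1\stackrel{d\omega}{\to}R^2
\stackrel{\delta}{\to}R^3\stackrel{\delta}{\to}\cdots
\stackrel{\delta}{\to}R^n\to0 .
\label{R}
\ee
The arrow $d\omega$ assigns to each oriented $F$ the rotation about $F$
through the angle $d\omega_F$. The arrow $\delta$ is the simplicial boundary
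combined with the inclusions $\g_\sigma\subset\g_{\sigma'}$,
$\sigma'\subset\sigma$. On $R^2$ it expresses the linearized Bianchi identities
of Regge~\cite{Re}.

To compute $\tau(R)$, we put all the rows together. For $U=\g$, $P$, $Q$, let
$C^j(U)$ be the sum of the spaces $\g$, $P_\sigma$, $Q_\sigma$ respectively over
the simplices of codimension~$j$. Let $\delta\colon C^j(U)\to C^{j+1}(U)$ be the
simplicial boundary combined with restriction to a face. Then $C(\g)$ is the
cochain complex of the cell decomposition dual to $K$, with coefficients in
the adjoint local system $\g_\rho$. Its cohomology is $H^*(M;\g_\rho)$, and its
torsion is the Reidemeister torsion $\Tor(M;\g_\rho)$.

Add the terms $C^{-1}(P)=R^0$ and $C^{-1}(Q)=R^1$, on which $\delta$ is the
restriction to all coherently oriented $n$-simplices. Now $C(P)$ is a direct
sum over vertices, and $C(Q)$ is a direct sum over edges. We call the summands
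{\em columns}. A column is $T_v$ or $\R$ tensored with the reduced chain
complex of the link of the vertex or edge, with one more generator mapped to
the fundamental cycle. Links are spheres, so by~(b) all columns are acyclic
and have torsion~1.

Define the complex
$$
E^j=C^j(\g)\oplus C^{j-1}(P)\oplus C^{j-2}(Q),\qquad
d(\xi,u,w)=(\delta\xi,\ \alpha\xi-\delta u,\ \beta u+\delta w).
$$
The kernel of the projection $E\to C(\g)$ is an extension of $C(P)$ by $C(Q)$,
up to shifts. Hence the projection is an isomorphism on cohomology, and
by~(a)
\be
\tau(E)=\tau(C(\g)).
\label{first}
\ee

Next we embed $R$ in $E$. Choose a right inverse $\gamma$ of
$\beta\colon C^0(P)\to C^0(Q)$. For $u\in R^0$, $w\in R^1$ and $\zeta\in R^j$,
$j\ge2$, put
\begin{align*}
\iota u&=(\eta,u,0), &&\hbox{where }\ \alpha\eta=\delta u-\gamma\delta\beta u,\\
\iota w&=(\xi,-\gamma\delta w,w), &&\hbox{where }\ \alpha\xi=-\delta\gamma\delta w,\\
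\iota\zeta&=(\zeta,0,0).
\end{align*}
The right-hand sides of the equations for $\eta$ and $\xi$ are killed
by~$\beta$. So these equations have solutions, which are unique because
$\g_\sigma=0$ for $c\le1$. Substitution gives $d\iota u=\iota\beta u$,
$d\iota\zeta=\iota\delta\zeta$ and $d\iota w=(\delta\xi,0,0)$. We must check that
$\delta\xi$ is $d\omega$.

Let $\sigma_1,\dots,\sigma_m$ be the $n$-simplices around $F$, in the cyclic
order given by the orientations of $F$ and $M$. Let $\sigma_i$ be spanned by
$F$ and the vertices $a_{i-1},a_i$, and let $u_i$ be the component of
$\gamma\delta w$ on $\sigma_i$. This is a displacement of $\sigma_i$ producing the
length variations~$w$. Up to a universal sign, which we absorb in the sense
of rotation in~(\ref{R}), $(\delta\xi)_F=\sum\xi_i$, where $\xi_i$ is the motion
equal to $u_{i+1}-u_i$ on the common face of $\sigma_i$ and $\sigma_{i+1}$.

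This sum does not change if a motion is added to any $u_i$. We may therefore
assume that all $u_i$ agree on $F$ and move $F$ inside its own
$(n-2)$-plane. Let $\vartheta$ be the angular coordinate around this plane,
directed by the orientations of $F$ and~$X$. The signed dihedral angle
$\theta_i$ of $\sigma_i$ equals $\vartheta(a_i)-\vartheta(a_{i-1})$ modulo $2\pi$, so
$$
d\theta_i=d\vartheta(u_i(a_i))-d\vartheta(u_i(a_{i-1})).
$$
On the other hand, $\xi_i$ is the rotation about $F$ through
$d\vartheta(u_{i+1}(a_i))-d\vartheta(u_i(a_i))$. These angles add up to
$-\sum d\theta_i=d\omega_F$, as required. Thus $R$ is a complex and $\iota$ is
an embedding of complexes.

The maps $\iota$ on $R^0$ and $R^1$ project identically onto $C^{-1}(P)$ and
$C^{-1}(Q)$. Hence $E/\iota R$, with its volume elements, is obtained from $E$
by deleting these two terms and replacing each $\g$ by $\g/\g_\sigma$. Filter it
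by codimension. The successive quotients are sums of rows, the row of $\sigma$
starting in degree $c(\sigma)$. So $E/\iota R$ is acyclic, and
by~(\ref{rowtau}) its torsion is
\be
W=\prod_\sigma D_\sigma^{\,(-1)^{c(\sigma)}\,(c(\sigma)-1)} .
\label{W}
\ee
Comparing with~(\ref{first}), we obtain the main result. {\em For every
$n\ge3$, every $\kappa$, every $\rho$ and every nondegenerate placement, the
cohomology of the complex~(\ref{R}) is $H^*(M;\g_\rho)$, and, for
corresponding bases in cohomology,}
\be
\tau(R)\,\prod_\sigma D_\sigma^{\,(-1)^{c(\sigma)}\,(c(\sigma)-1)}
=\Tor(M;\g_\rho).
\label{main}
\ee
In particular, the l.h.s.\ depends neither on the placement nor on the
triangulation.

\bigskip

Let us now derive the local formula. Take points $v_0,\dots,v_{n+1}\in X$, any
$n+1$ of which are linearly independent. For a set $S$ of indices, let $\ol S$
be the simplex spanned by the remaining points. There is a relation
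$\sum\lambda_iv_i=0$ with $|\lambda_i|=D_{\ol{\imath}}$. By~(\ref{dL}), the form
$$
\Phi=\sum_{i<k}\lambda_i\lambda_k\,dL_{ik}
$$
vanishes on the length variations caused by displacements. If $P$ and $Q$
refer to all $n+2$ points and all edges between them, we get a complex
\be
0\to\g\to P\to Q\stackrel{\Phi}{\to}\R\to0 .
\label{top}
\ee
It has the subcomplex $T_{v_0}\to(dL_{0k})_k\to\R$, starting in degree~1. The
first arrow here has the minor $|\lambda_1|$ when the edge $01$ is omitted, and
the second has the minor $|\lambda_0\lambda_1|$ at that edge. So the subcomplex is
acyclic, with torsion $|\lambda_0|$. The quotient is the row of $\ol0$, with
torsion $1/|\lambda_0|$. Hence (\ref{top}) is exact and has torsion~1.

Let $J$ be a set of indices with $3\le|J|\le n+1$. The $n$-simplices
$\ol{\imath}$, $i\in J$, form one side of a Pachner move. Its inner simplices
are the $\ol S$ with $\emptyset\ne S\subset J$, and $c(\ol S)=|S|-1$. Its defect
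angles vanish modulo $2\pi$ for all placements, so their differentials are
multiples of~$\Phi$. Consider the sequence, starting in degree~1,
$$
R_J\colon\quad 0\to(\Phi)\stackrel{d\omega}{\to}
\bigoplus_{S\subset J,\,|S|=3}\g_{\ol S}\to
\bigoplus_{S\subset J,\,|S|=4}\g_{\ol S}\to\dots\to\g_{\ol J}\to0 .
$$

Build $E$ as before from the inner simplices, now taking the spaces $\g,P,Q$
of~(\ref{top}) as the terms $C^{-1}$; they correspond to $S=\emptyset$. The
complex $C(\g)$ and the columns of a vertex $v$ and an edge $e$ are indexed by
all subsets of $J$, $J\setminus v$ and $J\setminus e$ respectively. These three
sets are nonempty, so each complex is the augmented cochain complex of a
simplex. By (a) and~(b), $E$ is acyclic and $\tau(E)=1$.

Choose $w\in Q$ with $\Phi(w)=1$, and embed $R_J$ in $E$ by the formulas for
$\iota w$ and $\iota\zeta$. The quotient is filtered by the rows of the inner
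simplices and by $\g\to P\to Q/\R w$. The last complex is acyclic with
torsion~1, because (\ref{top}) is. Thus {\em $R_J$ is an acyclic complex, and}
\be
\tau(R_J)=\prod_{\emptyset\ne S\subset J}D_{\ol S}^{\,(-1)^{|S|}\,(|S|-2)} .
\label{local}
\ee

In other words $\tau(R_J)W_J=1$, where $W_J$ is the product~(\ref{W}) over the
inner simplices. Let the complementary set $J'$ describe the other side of
the move. If $|J'|\ge3$, both complexes start with the same form $\Phi$ in
the boundary lengths, and $\tau(R_J)W_J=\tau(R_{J'})W_{J'}$. If $J'=\{0,1\}$,
the move creates the edge $01$, and we replace $(\Phi)$ by $(dL_{01})$. If
$J'=\{0\}$, it creates the vertex $v_0$, and we replace $(\Phi)$ by
$T_{v_0}\to(dL_{0k})_k$. These replacements divide the torsion by
$|\lambda_0\lambda_1|$ and $|\lambda_0|$ respectively, so in both cases the formula
becomes $\tau\,W_J=W_{J'}$. For $n=3$, $\kappa=0$ and $J=\{A,B,C\}$, this
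is~(\ref{pentagon}).

\bigskip

Consider next ramified coverings, whose use was suggested in~\cite{K0}. Let a
subcomplex $\Sigma\subset M$ be a closed, locally unknotted submanifold of
codimension~2, with exterior~$Y$. Let $\rho\colon\pi_1(Y)\to G$ send every
meridian to a rotation about an $(n-2)$-plane through an angle
$\varphi\notin2\pi\mathbb Z$; the angle may depend on the component. We place
equivariantly the vertices of the universal covering ramified along~$\Sigma$.
A simplex lying over $\Sigma$ is then fixed by the image $\mu$ of a meridian,
and lies in the axis of~$\mu$.

For such a simplex or vertex, replace each of the spaces $\g$, $\g_\sigma$,
$P_\sigma$, $T_v$ attached to it by its quotient by the image of $\mu-1$. Since
$\mu$ is a rotation, this quotient is identified with the $\mu$-invariant
part, and the rows stay exact. The definitions of $R$, $C(U)$, $E$ and $\iota$
carry over. So does the computation of $d\omega_F$ for $F\subset\Sigma$: one sums
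over one period, with $u_{m+1}=\mu u_1$, and uses the $\mu$-invariance
of~$d\vartheta$. Only two factors change.

First, $\g^\mu$ is the sum of the algebra of motions of the axis and the line of
rotations about it, and we give it the product volume element. The row of
$\sigma\subset\Sigma$ thus becomes its row inside the $(n-2)$-dimensional axis,
with torsion $D_\sigma^{\,c-3}$.

Second, the column of a vertex $v\in\Sigma$ splits into parts tangent and
normal to the axis. The tangent part has torsion~1 as before. The normal
part is supported on the simplices that contain $v$ and do not lie
in~$\Sigma$. Their dual cells form a spine of the exterior of an unknotted
$S^{n-3}$ in $S^{n-1}$, and this exterior collapses to a circle with
monodromy~$\mu$. By~(c), the normal part is acyclic with torsion
$|\det(\mu-1)|=2-2\cos\varphi_v$. It enters $E$ shifted by one degree, so
this factor is inverted there.

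Consequently, {\em $R$ and $C(\g)$ have the same cohomology, and}
\be
\tau(R)\;W\prod_{\sigma\subset\Sigma}D_\sigma^{-2(-1)^{c(\sigma)}}
\prod_{v\in\Sigma}(2-2\cos\varphi_v)=\tau(C(\g)).
\label{ram}
\ee
The r.h.s.\ is an invariant of $(M,\Sigma,\rho)$ and the cohomology bases. Indeed,
the cells dual to the simplices outside $\Sigma$ form a spine of $Y$, so that
(a) and~(c) apply to the exact sequence
\be
0\to C_{n-*}(\Sigma;\g^\mu)\to C^*(\g)\to C^*(Y;\g_\rho)\to0 .
\label{pair}
\ee

\bigskip

We apply this to a link $\Sigma$ in $S^3$, with $\kappa=0$ and $\rho$ taking
values in $SO(3)$. Put $\Omega_e=\omega_e/l_e$, and let $\g^\rho\subset\g$ be the
$\rho$-invariant part, with a basis of unit rotations and translations.
The invariant of~\cite{M} is defined by the complex
\be
0\to\g^\rho\stackrel{f_1}{\to}(dx)\stackrel{f_2}{\to}(dL)
\stackrel{f_3}{\to}(d\Omega)\stackrel{-f_2^T}{\longrightarrow}(dx)^*
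\stackrel{f_1^T}{\to}(\g^\rho)^*\to0,
\label{mart}
\ee
assumed acyclic, where $(dx)=R^0$ and $f_3$ is symmetric. It equals
\be
I=\frac{(-1)^{\rank f_2}\,(\minor f_2)^2}{(\minor f_1)^2\,\minor f_3}\cdot
\frac{\prod_{v\in\Sigma}(2-2\cos\varphi_v)}
{\prod_{e\subset\Sigma}l_e^2\ \prod(-6V)} .
\label{I}
\ee
Here $V$ runs over the signed volumes of the tetrahedra. The minors are
maximal and are taken on complementary sets of basis vectors, that of $f_3$
being principal.

Identify $\g_v$ with $T_v^*$ by the axial vector. Then $\delta\colon R^2\to R^3$
gives at each vertex the sum of the $d\omega_e$ times the unit vectors of its
edges, and this is $\pm f_2^T\,d\Omega$. So the middle of~(\ref{mart}) is $R$, up
to the signs of arrows. The end terms are $H^0$ and $H^3$. In $C(\g)$ both
are identified with $\g^\rho$, and the duality between them is given by the
form
\be
\langle r,z'\rangle+\langle r',z\rangle
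\label{form}
\ee
on motions $x\mapsto r\times x+z$ and $x\mapsto r'\times x+z'$. Its determinant on
$\g^\rho$ is $(-1)^{h/2}$, where $h=\dim\g^\rho$. Passing from $\omega$ to $\Omega$
multiplies the torsion by $\prod l_e$, while $W=\prod l_e/\prod|6V|$. Hence
(\ref{mart}) is acyclic exactly when $H^1=H^2=0$ for $C(\g)$, and
then~(\ref{ram}) reads
\be
|I|=\tau(C(\g))=\tau(C(\R^3))^2 .
\label{square}
\ee
The last equality holds because $\g=\R^3\oplus\R^3$ as an $SO(3)$-module.

Suppose first that the meridians of the $N$ components go to rotations about
one axis, through angles $\varphi_1,\dots,\varphi_N$. Then $\R^3=\R\oplus\C$. The
summand $\R$ gives the ordinary complex of $S^3$, with torsion~1 in the
integral bases. By~(\ref{pair}), the summand $\C$ gives $C^*(Y;\C)$, with the
meridians acting as $t_k=e^{i\varphi_k}$. We use the theorem of Milnor and
Turaev~\cite[\S1]{Tu}. It says that this complex is acyclic exactly when the
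Alexander polynomial $\Delta=\Delta(t_1,\dots,t_N)$ is nonzero. The modulus of its
torsion over $\C$ is then $|t_1-1|/|\Delta|$ for $N=1$ and $1/|\Delta|$ for $N>1$.
The torsion over $\R$ is the square of this modulus, so $|I|$ is its fourth
power.

Suppose next that $\Sigma$ is the $(p,q)$ torus knot, with group
$\langle x,y\mid x^p=y^q\rangle$. Let $A=\rho(x)$ and $B=\rho(y)$ be nontrivial
rotations through $2\pi j/p$ and $2\pi k/q$ about different axes. Let $a,b$
be unit vectors of the axes, $\chi$ the angle between them, and $\nu$ a unit
vector orthogonal to both. The torsion we need was found by Dubois
(see~\cite{M}); we recompute it to fix the normalization.

The exterior $Y$ has the simple homotopy type of the 2-complex of the
presentation. Its cochain complex $\R^3\to\R^3\oplus\R^3\to\R^3$ has the arrows
$$
z\mapsto\bigl((A-1)z,(B-1)z\bigr),\qquad
(z,z')\mapsto p\,\langle a,z\rangle\,a-q\,\langle b,z'\rangle\,b .
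$$
Take $h^1=(0,(B-1)\nu)$, $h^2=\nu$ and $b^1=\{(a,0),(0,b)\}$. The determinants in
degrees 1 and~2 are $16\sin^2(\pi j/p)\sin^2(\pi k/q)\sin\chi$ and
$pq\sin\chi$. So the torsion is
\be
\frac{16}{pq}\,\sin^2\frac{\pi j}{p}\,\sin^2\frac{\pi k}{q}.
\label{ext}
\ee

A meridian is $x^ry^s$ with $qr+ps=1$; let $t$ be a unit vector of the axis of
$A^rB^s$. The meridian and $x^p$ generate the group of the boundary torus, and
$A^p=1$. So the first term of~(\ref{pair}), with $\R^3$ in place of $\g$, is the
ordinary complex of a circle, with torsion~1. The two connecting maps
evaluate $h^1$ on the meridian and $h^2$ on the boundary torus, and take the
component along~$t$. The first gives $\langle t,A^r(B^s-1)\nu\rangle$. For the
second, write $\varrho=x^py^{-q}$ for the relator. The identity
$$
[x^p,x^ry^s]=x^r\,(\varrho\,y^s\varrho^{-1}y^{-s})\,x^{-r}
$$
and the asphericity of $Y$ show that the torus is $x^r(1-y^s)$ times the
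2-cell. Thus the second map gives the same number up to sign.

This number equals $\langle t-t',\nu\rangle$, where $t'=A^{-r}t=B^st$. The vector
$t-t'$ is orthogonal to $a$ and $b$. It is nonzero, since the nontrivial
rotations $A^r$ and $B^s$ cannot both fix~$t$. So both connecting maps are
isomorphisms, and their contributions to the torsion cancel. Hence $C(\R^3)$
is acyclic with torsion~(\ref{ext}), and $|I|$ is the square of~(\ref{ext}).

It remains to find the sign of $I$ in these two families, where $h=2$ and
$h=0$. Only here do we use the invariance theorem of~\cite[\S1]{M}, based
on~\cite{Kk}. It states that (\ref{I}), with its sign, is the same for all
placements and all triangulations in which $\Sigma$ consists of edges, no
tetrahedron has more than two vertices on $\Sigma$, and every edge with
coinciding ends is a meridian.

We claim that, for a fixed $K$, the sign of $(-1)^{h/2}I$ does not depend on
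$(\Sigma,\rho)$. Repeat the derivation of~(\ref{ram}) with ordered bases and
without absolute values. Rule~(a) and the reordering of direct summands then
introduce signs that depend only on the parities of the dimensions of the
summands and of the cohomology~\cite[\S3]{Tu}. These parities do not depend on
$(\Sigma,\rho)$, because $h$ is even and passing to $\mu$-invariants removes an even
number of dimensions.

Orient $T_v$ and $\g_v$ as $\R^3$, and $\g_e$ by the direction of~$e$. Orient
$T_v^\mu$ and $\g_v^\mu$ by a unit vector $t$ of the axis, chosen equivariantly
and consistently along~$\Sigma$. Orient $\g=\R^3\otimes\C$, $\g^\mu$ and $\g^\rho$ as
complex spaces. A complex with $\C$-linear arrows has positive real torsion
in the complex orientations. The factors now behave as follows.
\begin{itemize}
\item The complex $C(\g)$ is $\C$-linear.
\item The columns of edges do not depend on $(\Sigma,\rho)$. The column of a vertex
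is the sum of such a fixed column, with coefficients $\R t$, and a column
with coefficients $t^\perp$. The latter is $\C$-linear for the structure
$t\times{}$. If the vertex is outside $\Sigma$, any $t$ will do.
\item The row of a tetrahedron has the sign of $V$, up to a factor fixed by the
order of its vertices; this is the computation of~(\ref{rowtau}) with a signed
determinant. It cancels the sign of $V$ in~(\ref{I}). The row~(\ref{row}) of a
smaller simplex has a constant sign, since its placements form a connected
set.
\item For a simplex of $\Sigma$, we remove from the row a summand that is
$\C$-linear for $t\times{}$. This changes the sign only through the comparison
of the two complex orientations of $t^\perp\otimes\C\subset\g$. The change is the
same for vertices and edges, and $\Sigma$ has equally many of them, so the
changes cancel.
\item The first fraction in~(\ref{I}) is the signed torsion of~(\ref{mart}), up to
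a sign fixed by the parities of the ranks. It uses the basis of $H^3$ dual to
that of $H^0$. By~(\ref{form}), the orientation of this basis is $(-1)^{h/2}$
times the complex one.
\end{itemize}
This proves the claim.

Any link and an unknot are full subcomplexes of a common simplicial
triangulation of $S^3$. So it is enough to look at the unknot, with $h=2$ and,
say, $\varphi=\pi/2$. Present $S^3$ as the join of $\Sigma$, made of two edges
$e_1,e_2$, and a circle made of one edge $e_3$. The two tetrahedra have the
same image and opposite orientations, so $\prod(-6V)<0$. The spaces $(dx)$ and
$(dL)$ have dimension~5, whence $\rank f_2=3$ and $\rank f_3=2$. The entry of
$f_3$ at $(e_3,e_3)$ vanishes, because the contributions of the two tetrahedra
cancel. The entry at $(e_1,e_3)$ does not, because a dihedral angle has a
nonzero derivative in the length of the opposite edge. Hence $\minor f_3<0$
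and $I<0$. It follows that $I$ has the sign $(-1)^{h/2}$ in both families.

We have proved Conjectures 1 and~2 of~\cite{M}. {\em For rotations about one
axis, the complex~(\ref{mart}) is acyclic exactly when
$\Delta(e^{i\varphi_1},\dots,e^{i\varphi_N})\ne0$, and then}
\be
I=\begin{cases}
-(2-2\cos\varphi_1)^2\,|\Delta(e^{i\varphi_1})|^{-4},&N=1,\\[2pt]
-|\Delta(e^{i\varphi_1},\dots,e^{i\varphi_N})|^{-4},&N>1.
\end{cases}
\label{alex}
\ee
{\em For the above nonabelian representations of a torus knot group, it is
always acyclic, and}
\be
I=\frac1{(pq)^2}\left(4\sin\frac{\pi j}{p}\,\sin\frac{\pi k}{q}\right)^4 .
\label{torus}
\ee

\subsubsection*{Remarks}

\noindent {\bf 1.}\quad
For $n=4$ and $\kappa=0$ we have $W=\prod 2S\big/\bigl(\prod 24|V|\,\prod l^2\bigr)$,
where $S$ runs over the areas of triangles and $V$ over the 4-volumes. Up to
Hodge duality and rescaling of bases, $R$ is then the complex
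of~\cite[III]{K4} without its auxiliary spaces. Exactness at $R^2$ and $R^3$
was left open there. By our result, it holds exactly when $H^2(M;\g_\rho)$ and
$H^3(M;\g_\rho)$ vanish. For instance, it fails for $\C P^2$.

\medskip

\noindent {\bf 2.}\quad
For trivial $\rho$ and integral bases in cohomology, the r.h.s.\ of~(\ref{main}) is
$$
\prod_j|\Tors H^j(M;\mathbb Z)|^{(-1)^{j-1}n(n+1)/2},
$$
as one sees by diagonalizing the integral coboundary maps. For $n=3$ this is
$|\Tors H_1(M)|^{-6}$, the value observed in the calculations reported
in~\cite{M}. For general $\rho$, formula~(\ref{main}) also shows the limits of
these invariants: they agree on simple homotopy equivalent manifolds, when
the representations and the cohomology bases correspond.

\medskip

\noindent {\bf 3.}\quad
Like~(\ref{pentagon}), our formulas concern first derivatives at a configuration
without curvature defects. They say nothing about the convergence of
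integrals over all such configurations, such as those in~\cite{TW}.

\end{document}
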